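\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\Of{\Omega_{\rm f}}
\def\Oe{\Omega_{\rm e}}
\def\Gc{\Gamma_{\rm c}}
\def\Gf{\Gamma_{\rm f}}
\def\R{\mathbb R}
\def\B{\mathcal B}
\def\I{\mathcal I}
\def\lec{\lesssim}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}

\title[Fluid-structure interaction at the critical regularity]{On the fluid-structure interaction problem with a free interface at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a linearly elastic body moving in a viscous incompressible fluid, in an arbitrary smooth geometry. We prove local existence, uniqueness, and Lipschitz dependence on the data when the initial velocities of the fluid and of the body belong to the critical space $B^{1/2}_{2,1}$. In particular, $H^{1/2+\epsilon}\times H^{1/2+\epsilon}$ suffices, while earlier results require $H^{3/2+\epsilon}\times H^{1+\epsilon}$. The space is sharp: the slope of the interface depends discontinuously on each of the two velocities in $B^{1/2}_{2,p}$ for every $p>1$, and thus in $H^{1/2}$.
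\end{abstract}

\maketitle

\section{Introduction}

We study the local well-posedness of the system describing an elastic body surrounded by a viscous incompressible fluid. The fluid obeys the Navier-Stokes equations, and the displacement of the body obeys the Lam\'e system or the wave equation. Velocities and normal stresses agree on the interface, which moves with the fluid. Our aim is to find how rough the initial velocities $v_0$ of the fluid and $w_1$ of the body may be.

The first local existence theorem, for $v_0\in H^5$, is due to Coutand and Shkoller~\cite{CS}. Kukavica and Tuffaha~\cite{KT} obtained a~priori estimates for $v_0\in H^3$. In a periodic channel with a flat initial interface, Raymond and Vanninathan~\cite{RV} constructed solutions for $(v_0,w_1)\in H^{3/2+\epsilon}\times H^{1+\epsilon+\delta}$. Kukavica, Li, and Tuffaha~\cite{KLT}, whose paper is our starting point, reached $H^{3/2+\epsilon}\times H^{1+\epsilon}$, with $0<\epsilon<1/20$, in the same geometry. For curved interfaces, Boulakia, Guerrero, and Takahashi~\cite{BGT} treated $H^2\times H^{9/8}$. To our knowledge, these are the weakest assumptions available. In the simpler model where the interface does not move, $v_0\in H^1$ is allowed~\cite{KTZ}. See \cite{M} for a fluid-filled body and \cite{C,KO} for global solutions with small and more regular data.

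In Theorem~\ref{T1}, we prove local well-posedness for
\[
 (v_0,w_1)\in B^{1/2}_{2,1}\times B^{1/2}_{2,1}.
\]
The geometry is arbitrary, and no compatibility condition is imposed on the interface. Compared with \cite{KLT}, we save one derivative in the fluid and half a derivative in the body. The exponent $1/2$ is the scaling exponent of the Navier-Stokes equations, as in the theorem of Fujita and Kato~\cite{FK}. Theorem~\ref{T2} shows that the $H^s$ regularity of the fluid velocity persists for $1/2<s<3/2$. Theorem~\ref{T3} shows that, if the interface is to depend continuously on the data in the Lipschitz topology, then neither space can be enlarged within the scale $B^s_{2,p}$.

The main difficulty is to bound the gradient of the flow map $\eta=x+\int_0^tv$. This is usually done by placing $\nabla v$ in $L^1_tL^\infty_x$. For free-surface flows without a body, this can be achieved in critical spaces by maximal $L^1$ regularity \cite{DHMT,OS,SW}. The following heuristic count shows what changes when a body is present. An elastic wave of frequency $\lambda$, whose velocity has unit norm in $H^\sigma$, produces a gradient $\nabla v$ of size $\lambda^{1-\sigma}$ in $L^2_tB^{3/2}_{2,1}$. Absolute integrability in this norm thus leads to $\sigma\ge1$. However, the response oscillates in time at the frequency $\lambda$, so its size in a norm of order $-1/2$ in time is only $\lambda^{1/2-\sigma}$.

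We therefore place $\nabla v$ and the pressure in the space $L^1+B^{-1/2}_{2,1}$ of the time variable, with values in $B^{3/2}_{2,1}$. The primitive of an element of this space is bounded and is a multiplier on the same space. This is an endpoint form of Young's integration~\cite{Y}, which we prove with Bony's decomposition~\cite{B}. For the Stokes system we need only an $L^2$ resolvent estimate and stationary regularity; the nonhomogeneous divergence is treated with the usual structural condition, as in \cite{GS,KLT}. For the body, we use the hidden regularity of Lasiecka, Lions, and Triggiani~\cite{LLT}. We complement it with a tangential estimate for curved boundaries, which plays the role of the anisotropic trace estimate of \cite{RV} in the channel.

\section{The setting and the main results}

Let $\Omega$ be a bounded domain in $\R^3$ or in $\mathbb T^2\times\R$, and let $\Oe\Subset\Omega$ be open and nonempty. We set $\Of=\Omega\setminus\overline{\Oe}$ and assume that $\Gc=\partial\Oe$ and $\Gf=\partial\Omega$ are smooth. The outward unit normal of $\Oe$ is denoted by $N$. The flat channel of \cite{KLT,RV} is the case
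\begin{equation}\label{flat}
 \Omega=\mathbb T^2\times(0,L_3),\qquad \Oe=\mathbb T^2\times(L_1,L_2).
\end{equation}
Fix $\kappa\in\{0,1\}$ and constants $\mu,\mu',\mu''$ with $\mu>0$ and $\nu=\mu'+\mu''\ge0$. With $(\nabla v)_{ij}=\partial_jv_i$, put
\begin{gather*}
 Dv=\nabla v+\kappa(\nabla v)^T,\qquad \mathbb T(v,q)=Dv-q\mathbb I,\\
 \mathbb S(w)=\mu\nabla w+\mu'(\nabla w)^T+\mu''(\div w)\mathbb I,\qquad
 Lw=\div\mathbb S(w)=\mu\Delta w+\nu\nabla\div w .
\end{gather*}
The model in \cite{KLT} corresponds to $\kappa=\mu'=\mu''=0$ and $\mu=1$, and the Navier-Stokes-Lam\'e system to $\kappa=1$ and $\mu'=\mu$.

Let $v$ and $q$ be the Lagrangian velocity and pressure. Write $\eta=x+\xi$, where $\xi=\int_0^tv$. Let $a$ be the adjugate of $\nabla\eta$, so that $a\nabla\eta=(\det\nabla\eta)\mathbb I$, and set
\[
 \mathbb T_a(v,q)=\bigl(\nabla v\,a+\kappa(\nabla v\,a)^T-q\mathbb I\bigr)a^T .
\]
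The system reads
\begin{equation}\label{FSI}
\begin{aligned}
 &v_t=\div\mathbb T_a(v,q),\qquad a_{ji}\partial_jv_i=0&&\text{in }(0,T)\times\Of,\\
 &w_{tt}=Lw&&\text{in }(0,T)\times\Oe,\\
 &w=\xi,\qquad \mathbb S(w)N=\mathbb T_a(v,q)N&&\text{on }(0,T)\times\Gc,\\
 &v=0&&\text{on }(0,T)\times\Gf,\\
 &(v,w,w_t)(0)=(v_0,0,w_1).
\end{aligned}
\end{equation}

We abbreviate $B^\sigma=B^\sigma_{2,1}$ for spaces in the variable $x$ and omit the domain when it is clear. Let $\Omega_k=\{x\in\Of:\dist(x,\Gf)<2^{-k}\}$. The space $\mathcal V$ of initial fluid velocities consists of the divergence-free fields on $\Of$ for which
\begin{equation}\label{V}
 \|v_0\|_{\mathcal V}=\|v_0\|_{B^{1/2}}+\sum_{k\ge0}2^{k/2}\|v_0\|_{L^2(\Omega_k)}<\infty .
\end{equation}
The sum expresses the no-slip condition on the outer wall at the critical regularity. By Hardy's inequality, $\mathcal V$ contains, for every $s>1/2$, the space
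\[
 \mathcal V^s=\{v_0\in H^s(\Of):\div v_0=0,\ v_0|_{\Gf}=0\}.
\]
We also write $\mathcal V^{1/2}=\mathcal V$.

Let $(P_j)_{j\ge0}$ be the inhomogeneous Littlewood-Paley decomposition in time, and let $S_j=\sum_{i\le j}P_i$. For a Banach space $E$, define
\[
 \|u\|_{\B^\beta_r(E)}=\bigl\|\bigl(2^{j\beta}\|P_ju\|_{L^2(\R;E)}\bigr)_j\bigr\|_{\ell^r},
 \qquad Y(E)=L^1(\R;E)+\B^{-1/2}_1(E).
\]
When $E$ is a Hilbert space, $\B^\beta_2(E)=H^\beta(\R;E)$. We show in Lemma~\ref{L2} that multiplication by $1_{(0,T)}$ is bounded on $Y(E)$ and, for $|\beta|<1/2$, on $\B^\beta_r(E)$. The norm in one of these spaces of a distribution on $(0,T)$ always means the norm of its extension by zero.

Throughout the paper, we associate to $s\in[1/2,3/2)$ the numbers
\[
 \alpha=\frac{s-1}2\in\Bigl[-\frac14,\frac14\Bigr),\qquad
 r=1\ \text{ if } s=\frac12,\qquad r=2\ \text{ if } s>\frac12 .
\]
Let $\mathbb E^s_T$ and $X_T$ be the Banach spaces of pairs $U=(v,q)$ on $(0,T)\times\Of$, with $v|_{\Gf}=0$, defined by the norms
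\begin{align*}
 \|U\|_{\mathbb E^s_T}&=\|v_t\|_{\B^\alpha_r(L^2)}+\|v\|_{\B^\alpha_r(H^2)}+\|q\|_{\B^\alpha_r(H^1)}
 +\|v\|_{\B^{\alpha+1/4}_r(B^{3/2})}+\|q\|_{\B^{\alpha+1/4}_r(L^2(\Gc))},\\
 \|U\|_{X_T}&=\|U\|_{\mathbb E^{1/2}_T}+\|v\|_{\B^{1/4}_1(H^1)}+\|v\|_{Y(B^{5/2})}+\|q\|_{Y(B^{3/2})} .
\end{align*}
A \emph{solution} on $(0,T)$ is a triple with $(v,q)\in X_T$ and $(w,w_t)\in C([0,T];H^1\times L^2)$ which satisfies \eqref{FSI}. The differential equations hold in the sense of distributions, and the interface conditions hold in $L^2((0,T)\times\Gc)$. The products and the trace $\mathbb S(w)N$ are well defined by Section~\ref{S3}.

\begin{Theorem}\label{T1}
Let $v_0\in\mathcal V$ and $w_1\in B^{1/2}(\Oe)$. Then there is $T>0$ such that \eqref{FSI} has exactly one solution on $(0,T)$. It satisfies
\begin{align*}
 &v\in C([0,T];B^{1/2}(\Of))\cap L^2(0,T;B^{3/2}(\Of)),\qquad \xi\in C([0,T];B^{5/2}(\Of)),\\
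 &(w,w_t)\in C([0,T];H^{1+\beta}(\Oe)\times H^\beta(\Oe)),\qquad 0\le\beta<1/2 .
\end{align*}
Each $\eta(t)$ is a volume-preserving $C^1$ diffeomorphism of $\overline{\Of}$ onto its image, and $a=(\nabla\eta)^{-1}$. The same $T$ works in a neighborhood of $(v_0,w_1)$ in $\mathcal V\times B^{1/2}$, on which $(v_0,w_1)\mapsto(v,q)\in X_T$ is Lipschitz continuous.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $1/2<s<3/2$, $v_0\in\mathcal V^s$, and $w_1\in B^{1/2}(\Oe)\cap H^{s-1/2}(\Oe)$. Then, for a possibly smaller $T>0$,
\[
 v\in C([0,T];H^s)\cap L^2(0,T;H^{s+1})\cap H^{(s+1)/2}(0,T;L^2).
\]
\end{Theorem}

By Theorem~\ref{T1}, small data in $\mathcal V\times B^{1/2}$ produce a small $C^1$ deformation of the interface. The next statement shows that this fails in $H^{1/2}=B^{1/2}_{2,2}$, for each velocity separately.

\begin{Theorem}\label{T3}
In the geometry \eqref{flat}, there are $c,T_1>0$ and smooth data $(v_0^n,w_1^n)\in\mathcal V\times B^{1/2}$, tending to zero in $B^{1/2}_{2,p}\times B^{1/2}_{2,p}$ for all $p\in(1,\infty]$, whose solutions exist on $(0,T_1)$ and satisfy
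\[
 \liminf_{n\to\infty}\ \sup_{0\le t\le T}\|\partial_1\eta^n_3(t)\|_{L^\infty(\Gc)}\ge c
 \qquad\text{for every }T\in(0,T_1].
\]
One such sequence has $w_1^n=0$ for all $n$, and another has $v_0^n=0$ for all $n$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{T1} applies to $\mathcal V^s\times H^\sigma$ for all $s,\sigma>1/2$. The solutions of \cite{KLT} lie in our uniqueness class, so they agree with ours. We do not assume that $v_0=w_1$ on $\Gc$. A mismatch sends a jump of $w_t$ into the body, which accounts for the restriction $\beta<1/2$. Theorem~\ref{T3} concerns Lipschitz control of the interface; it does not exclude solutions of a weaker kind for rougher data.
\end{Remark}

We use the following standard facts freely (see \cite{T}). The Besov spaces are real interpolation spaces between Sobolev spaces. The trace maps $B^\sigma(\Of)$ into $B^{\sigma-1/2}(\Gc)$ for $\sigma>1/2$, and $B^{1/2}(\Of)$ into $L^2(\Gc)$. The space $B^{3/2}(\Of)$ is an algebra of continuous functions, and its elements are multipliers on $H^\sigma(\Of)$ for $0\le\sigma<3/2$. Unless stated otherwise, $T\le1$, and the implicit constants are independent of~$T$.

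\section{Product and hidden regularity inequalities}\label{S3}

\subsection{Products in the time variable}
The coefficients of the system are measured in the norm
\[
 \|m\|_{M(E)}=\|m\|_{L^\infty(\R;E)}+\sup_{0<\delta\le1}\delta^{-1/2}\|m(\cdot+\delta)-m\|_{L^2(\R;E)} .
\]
If $E$ is a Banach algebra, then so is $M(E)$. Indicator functions of intervals are uniformly bounded in $M(\R)$.

In the next lemma, $m$ and $u$ take values in Banach spaces $E_1$ and $E_2$, the product is a bounded bilinear map $E_1\times E_2\to E_3$, and $mu=\lim_j mS_ju$. This definition does not depend on the space in which $u$ is regarded, and it gives the pointwise product when $u\in L^2$.

\begin{Lemma}\label{L1}
Let $r\in\{1,2\}$.

{\rm(i)} If $F=Y$, or if $F=\B^\beta_r$ with $|\beta|<1/2$, then $\|mu\|_F\lec\|m\|_M\|u\|_F$.

{\rm(ii)} If $\beta,\gamma\in[0,1/2)$, $\beta+\gamma>0$, and $m\in L^2$, then $\|mu\|_{\B^{\beta+\gamma-1/2}_r}\lec\|m\|_{\B^\gamma_\infty}\|u\|_{\B^\beta_r}$.
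\end{Lemma}

\begin{proof}
We may assume that $u$ has compact spectrum and that $m$ has norm one. Put $\gamma=1/2$ in case (i). In both cases,
\[
 \|P_jm\|_{L^2}\lec2^{-j\gamma}\quad(j\ge1),\qquad \|S_jm\|_{L^\infty}\lec2^{j(1/2-\gamma)} .
\]
In (i), the first bound holds since the kernel of $P_j$ has mean zero. In (ii), the second follows from Bernstein's inequality. Let $c_j=2^{j\beta}\|P_ju\|_{L^2}$ and $\sigma=\beta+\gamma-1/2$, and write
\[
 mu=\sum_{j\ge3}\bigl(S_{j-3}m\,P_ju+P_jm\,S_{j-3}u\bigr)+\sum_{j\ge0}R_j,
 \qquad R_j=\sum_{|i-j|\le2}P_im\,P_ju .
\]
The $j$-th term of the first sum has spectrum in $|\tau|\sim2^j$, and
\[
 2^{j\sigma}\|S_{j-3}m\,P_ju+P_jm\,S_{j-3}u\|_{L^2}\lec\sum_{i\le j}2^{(j-i)(\beta-1/2)}c_i .
\]
Thus the first sum is bounded in $\B^\sigma_r$ by $C\|c\|_{\ell^r}$, for any $\beta<1/2$. The same holds for $R_0$, $R_1$, $R_2$. For $j\ge3$, we have
\begin{equation}\label{res}
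 \|R_j\|_{L^1}\lec2^{-j(\beta+\gamma)}c_j ,
\end{equation}
and $R_j$ has spectrum in $|\tau|\lec2^j$. By Bernstein's inequality,
\[
 2^{l\sigma}\Bigl\|P_l\sum_{j\ge3}R_j\Bigr\|_{L^2}\lec\sum_{j\ge l-5}2^{(l-j)(\beta+\gamma)}c_j .
\]
Since $\beta+\gamma>0$, this proves (ii) and the Besov case of (i).

Now let $F=Y$. The $L^1$ part of $u$ is handled by $m\in L^\infty$. For the other part, use the same decomposition with $\beta=-1/2$ and $r=1$. The first sum and $R_0,R_1,R_2$ belong to $\B^{-1/2}_1$, while $\sum_{j\ge3}R_j$ belongs to $L^1$ by \eqref{res}.
\end{proof}

On $\Gc$, we denote by $\Delta_k$ the dyadic spectral projections of $(1-\Delta_{\Gc})^{1/2}$, so that $\|f\|_{B^\sigma(\Gc)}\sim\sum_k2^{k\sigma}\|\Delta_kf\|_{L^2}$.

\begin{Lemma}\label{L2}
{\rm(i)} Let $F$ be as in Lemma~\ref{L1}(i), and let $u\in F$. For intervals $J$, we have $\|1_Ju\|_F\lec\|u\|_F$, and $\|1_Ju\|_F\to0$ as $|J|\to0$. If $E$ is a Hilbert space, then
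\begin{equation}\label{gain}
 \|1_{(0,T)}h\|_{\B^{\gamma-1/4}_1(E)}\lec T^{1/4}\|h\|_{H^\gamma(\R;E)},\qquad\gamma\in\{0,1/4\}.
\end{equation}

{\rm(ii)} Let $u\in Y(E)$ be supported in $[0,1]$, and let $\I u$ be its primitive vanishing for $t<0$. Then $\I u$ is continuous, and $\|\I u\|_{M(E)}\lec\|u\|_{Y(E)}$. If $E=B^2(\Gc)$, then also
\begin{equation}\label{CL}
 \sum_k2^{2k}\|\Delta_k\I u\|_{L^2(0,1;L^2)}\lec\|u\|_{Y(B^2)} .
\end{equation}
\end{Lemma}

\begin{proof}
(i) The first bound follows from Lemma~\ref{L1}(i). Since $\|P_j1_J\|_{L^2}\lec\min\{2^{j/2}|J|,2^{-j/2}\}$, we have $\|1_J\|_{\B^\beta_1}\lec|J|^{1/2-\beta}$ for $|\beta|<1/2$. Hence $\|1_Ju\|_F\lec\|u\|_M\|1_J\|_F\to0$ for $u\in C_c^\infty(\R;E)$, and such functions are dense in $F$. The bound \eqref{gain} is Lemma~\ref{L1}(ii) with $m=h$, $u=1_{(0,T)}$, and $\beta=1/4$.

(ii) The primitive is constant on each side of $[0,1]$, so it suffices to work on $(-1,2)$. Write $u=u_0+\sum_{j\ge1}u_j$, where $u_j$ has spectrum in $|\tau|\sim2^j$ for $j\ge1$, and
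\[
 \|u_0\|_{L^1(-1,2;E)}+\sum_{j\ge1}c_j\lec\|u\|_{Y(E)},\qquad c_j=2^{-j/2}\|u_j\|_{L^2(\R;E)} .
\]
All the claims for $\int_0^tu_0$ follow from Minkowski's inequality. For $j\ge1$, let $\phi_j$ be the primitive of $u_j$ with the same spectrum. Then $\|\phi_j\|_{L^2}\lec2^{-j/2}c_j$ and $\|\phi_j\|_{L^\infty}\lec c_j$, and
\[
 \|\phi_j(\cdot+\delta)-\phi_j\|_{L^2}\lec\min\{\delta2^{j/2},2^{-j/2}\}c_j\le\delta^{1/2}c_j .
\]
Thus $\sum_j(\phi_j-\phi_j(0))$ converges in $M(E)$. Next, on $(0,1)$ we have $\|f\|_{L^\infty}\le\|f\|_{L^1}+\|f'\|_{L^1}$, whence $\|f\|_{L^2}\lec2^{j/2}\|f\|_{L^1}+2^{-j/2}\|f'\|_{L^1}$. Applying this to $f=\Delta_k\phi_j$ gives
\[
 \sum_k2^{2k}\|\Delta_k\phi_j\|_{L^2(0,1;L^2)}\lec2^{j/2}\|\phi_j\|_{L^1(0,1;B^2)}+2^{-j/2}\|u_j\|_{L^1(0,1;B^2)}\lec c_j ,
\]
and \eqref{CL} follows.
\end{proof}

By (i), $1_{(0,T)}u=\lim_{\epsilon\to0}1_{(\epsilon,T-\epsilon)}u$ depends only on the restriction of $u$ to $(0,T)$, so the extension by zero is unambiguous. Also, for $U\in X_T$,
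\begin{equation}\label{cont}
 T'\mapsto\|U\|_{X_{T'}}\ \text{is continuous on $(0,T]$ and tends to $0$ as $T'\to0$.}
\end{equation}

\subsection{Hidden regularity}
On a smooth bounded open set $O$, consider
\begin{equation}\label{wave}
 w_{tt}-Lw=F,\qquad w|_{\partial O}=\psi,\qquad(w,w_t)(0)=(w^0,w^1),
\end{equation}
where $\psi(0)=w^0|_{\partial O}$. The following lemma is from \cite{LLT} when $\nu=0$; for the Lam\'e system, see \cite{BGT,DL,FM,RV}. We recall the argument.

\begin{Lemma}\label{L3}
For $T\le2$, the problem \eqref{wave} has a unique solution with $(w,w_t)\in C([0,T];H^1\times L^2)$, and
\begin{equation}\label{hid0}
\begin{split}
 &\|(w,w_t)\|_{C([0,T];H^1\times L^2)}+\|\nabla w\|_{L^2((0,T)\times\partial O)}\\
 &\qquad\lec\|w^0\|_{H^1}+\|w^1\|_{L^2}+\|F\|_{L^1(0,T;L^2)}+\|\psi\|_{H^1((0,T)\times\partial O)},
\end{split}
\end{equation}
whenever the right side is finite. If $F=0$, $w^0=0$, and $0\le\beta<1/2$, then, on the interval $(0,1)$,
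\begin{equation}\label{hidb}
 \|(w,w_t)\|_{C_t(H^{1+\beta}\times H^\beta)}+\|\nabla w\|_{H^\beta_tL^2(\partial O)}
 \lec\|w^1\|_{H^\beta}+\|\psi_t\|_{H^\beta_tL^2}+\|\psi\|_{L^2_tH^{1+\beta}} .
\end{equation}
\end{Lemma}

\begin{proof}
By approximation, it suffices to prove \eqref{hid0} for smooth solutions. Let
\[
 \mathcal E^2=\sup_t\int_O\bigl(|w_t|^2+\mu|\nabla w|^2+\nu(\div w)^2\bigr),\qquad
 \mathcal K=\|\nabla w\|_{L^2((0,T)\times\partial O)},
\]
and let $d$ be the right side of \eqref{hid0}. The multiplier $w_t$ gives $\mathcal E^2\lec d^2+d\mathcal K$. The multiplier $n\cdot\nabla w$, where $n$ extends the unit normal, produces the boundary integrand
\[
 \tfrac12\bigl(\mu|\partial_nw|^2+\nu(n\cdot\partial_nw)^2+|\psi_t|^2-\mu|\nabla_{\rm tan}\psi|^2-\nu(\div_{\rm tan}\psi)^2\bigr)
\]
and gives $\mathcal K^2\lec\mathcal E^2+d^2$. This proves \eqref{hid0}.

Let now $F=0$, $w^0=0$, $w^1\in H^1_0$, and let $\psi\in H^2((-1,1)\times\partial O)$ vanish for $t\le0$. Applying \eqref{hid0} to $w_t$, and elliptic regularity to $Lw=w_{tt}$, we get \eqref{hidb} with $\beta=1$. We then interpolate, separately in $w^1$ and in $\psi$. For $\beta<1/2$, no condition on $w^1|_{\partial O}$ or on $\psi_t(0)$ remains.
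\end{proof}

Let $\rho=\dist(\cdot,\Gc)$. From here on, $O=\{x\in\Oe:\rho<\delta_0\}$ is a collar so thin that $\rho$ is smooth on $\overline O$. In the collar, tangential derivatives can be estimated without additional time derivatives and without additional compatibility conditions.

\begin{Lemma}\label{L4}
Let $m\in\mathbb N_0$, $F=0$, and $w^0\in H^{m+1}\cap H^1_0(O)$. Assume that $\psi=0$ on $\{\rho=\delta_0\}$. Then, on the interval $(0,2)$,
\[
 \|\nabla w\|_{L^2_tH^m(\Gc)}\lec\|w^0\|_{H^{m+1}}+\|w^1\|_{H^m}+\|\psi\|_{L^2_tH^{m+1}(\Gc)}+\|\psi_t\|_{L^2_tH^m(\Gc)} .
\]
\end{Lemma}

\begin{proof}
Let $n=\nabla\rho$, $\partial_n=n\cdot\nabla$, and $\tau_i=\partial_i-n_i\partial_n$. The fields $\tau_i$ span the tangent spaces of the level sets of $\rho$. The commutators $[\tau_i,\tau_j]$ and $[\tau_i,\partial_n]$ annihilate $\rho$, so they are tangential as well. Call an operator \emph{good} if it is a sum of terms $C\partial^\gamma$ and $C\partial^\gamma\tau_i$, with $|\gamma|\le1$ and smooth matrices $C$. With $\Pi=n\otimes n$, we have
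\[
 L=(\mu\mathbb I+\nu\Pi)\partial_n^2+\text{a good operator}.
\]
As in Kato's transport of projections \cite[Section II.4]{K}, set
\[
 Z_i=\tau_i+[\Pi,\tau_i\Pi].
\]
Differentiating $\Pi^2=\Pi$ shows that $[[\Pi,\tau_i\Pi],\Pi]=-\tau_i\Pi$. Hence $Z_i$ commutes with $\Pi$. Moreover, $[Z_i,\partial_n^2]$ is good, and so is the commutator of $Z_i$ with any good operator. Therefore, $[Z_i,L]$ is good. By induction, if $Z^J$ is a product of $|J|\le m$ of the operators $Z_i$, then
\[
 \|[Z^J,L]w\|_{L^2}\lec\sum_{|K|\le m}\|Z^Kw\|_{H^1} .
\]
For a smooth solution, apply \eqref{hid0} to all $Z^Jw$, and use Gronwall's inequality. Since the $Z_i$ act tangentially on $\partial O$, we obtain the assertion, with $\sum_{|J|\le m}(\|Z^Jw^0\|_{H^1}+\|Z^Jw^1\|_{L^2})$ in place of the first two terms on the right.

In these weaker norms, $w^0$ and $w^1$ are limits of functions in $C_c^\infty(O)$. Indeed, one multiplies by cutoff functions of $\rho$, which commute with $Z_i$, uses $Z^Jw^0\in H^1_0$, and mollifies. Also, since $\psi(0)=0$, a time shift and a mollification approximate $\psi$ by smooth functions vanishing near $t=0$. The corresponding solutions are smooth, and we pass to the limit.
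\end{proof}

Fix $T_0\in(0,1]$ with $T_0\sqrt{\mu+\nu}<\delta_0$. Consider a solution in $\Oe$ with $w^0=0$. By the finite speed of propagation, it has the same traction on $(0,T_0)\times\Gc$ as the solution in $O$ with the restricted initial data, the same values on $\Gc$, and zero values on $\{\rho=\delta_0\}$.

For $U=(v,q)\in X_T$, let $w$ solve $w_{tt}=Lw$ in $\Oe$ with the initial data $(0,w_1)$ and the boundary values $\I v|_{\Gc}$. We split its traction as
\[
 \mathbb S(w)N=h^0+\mathcal Wv,
\]
where $h^0$ corresponds to zero boundary values and $\mathcal Wv$ to zero initial data. For functions on $(0,T)\times\Gc$, set
\[
 \|h\|_{\mathbb H_T}=\|h\|_{Y(B^1)}+\|h\|_{\B^{-1/4}_1(H^{1/2})}+\|h\|_{\B^0_1(L^2)} .
\]

\begin{Lemma}\label{L5}
For $T\le T_0$ and $0\le\sigma\le1$, we have
\begin{align}
 \|h^0\|_{L^2(0,T_0;H^\sigma)}&\lec\|w_1\|_{H^\sigma},&\|h^0\|_{\mathbb H_T}&\lec\|w_1\|_{B^{1/2}},\label{h0}\\
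 \|\mathcal Wv\|_{L^2(0,T_0;B^1)}&\lec\|U\|_{X_T},&\|\mathcal Wv\|_{\mathbb H_T}&\lec T^{1/4}\|U\|_{X_T}.\label{Wv}
\end{align}
\end{Lemma}

\begin{proof}
We repeatedly use the interpolation inequality
\begin{equation}\label{B1}
 \|f\|_{B^1(\Gc)}\lec2^k\|f\|_{L^2(\Gc)}+2^{-k}\|f\|_{H^2(\Gc)} .
\end{equation}
The first bound in \eqref{h0} follows from Lemma~\ref{L4} with $m=0,1$, by interpolation. Together with \eqref{hidb} for $\beta=1/4$ and with \eqref{gain}, it controls the last two terms in $\|h^0\|_{\mathbb H_T}$.

To estimate $h^0$ in $Y(B^1)$, extend $w_1$ to the ambient space, and let $f_k$ be the restrictions to $O$ of its Littlewood-Paley pieces. Then
\[
 \|f_k\|_{H^m(O)}\lec2^{km}c_k\quad(-1\le m\le2),\qquad\sum_k2^{k/2}c_k\lec\|w_1\|_{B^{1/2}} .
\]
Let $z_k\in H^1_0(O)$ solve $Lz_k=f_k$, so that $\|z_k\|_{H^{m+1}}\lec2^{k(m-1)}c_k$ for $m=0,2$. Let $W_k$ solve $W_{tt}=LW$ on $\R\times O$ with zero boundary values and the initial data $(z_k,0)$, and put $H_k=\mathbb S(W_k)N|_{\Gc}$. The derivative $\partial_tW_k$ has the initial data $(0,f_k)$, so $h^0=\sum_k\partial_tH_k$ on $(0,T_0)$. Apply Lemma~\ref{L4} with $m=0,2$ to both $W_k$ and $\partial_tW_k$. Since $W_k$ is even in $t$, the inequality \eqref{B1} yields
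\[
 \|H_k\|_{L^2(-2,2;B^1)}\lec c_k,\qquad\|\partial_tH_k\|_{L^2(-2,2;B^1)}\lec2^kc_k .
\]
If $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[0,1]$, then
\[
 \|\partial_t(\chi H_k)\|_{\B^{-1/2}_1(B^1)}\lec\sum_j2^{-j/2}\min\{2^j,2^k\}c_k\lec2^{k/2}c_k .
\]
Summing in $k$ and using Lemma~\ref{L2}(i), we obtain \eqref{h0}.

Next, let $u=1_{(0,T)}v|_{\Gc}$. Applying Lemma~\ref{L4} and \eqref{B1} to each of the boundary values $\Delta_k\I u$, we get
\[
 \|\mathcal Wv\|_{L^2(0,T_0;B^1)}\lec\sum_k2^{2k}\|\Delta_k\I u\|_{L^2(0,2;L^2)}+\sum_k2^k\|\Delta_ku\|_{L^2_tL^2} .
\]
The first sum is bounded by $C\|u\|_{Y(B^2)}$, by \eqref{CL} and because $\I u$ is constant for $t\ge1$. For the second, separate the cases $2k\ge j$ and $2k<j$ to find
\[
 \sum_k2^k\|\Delta_kP_ju\|_{L^2_tL^2}\lec2^{-j/4}\|P_ju\|_{L^2_tH^{3/2}}+2^{j/4}\|P_ju\|_{L^2_tH^{1/2}} .
\]
By the trace theorem, the sum of the right side over $j$ is bounded by $C\|U\|_{X_T}$. This proves the first bound in \eqref{Wv}. By \eqref{hidb}, we also have $\|\mathcal Wv\|_{H^{1/4}(0,1;L^2)}\lec\|U\|_{X_T}$. The second bound now follows from \eqref{gain} and from $\|h\|_{Y(B^1)}\le T^{1/2}\|h\|_{L^2(0,T;B^1)}$.
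\end{proof}

\section{Solutions to the linear Stokes system}

We begin with the resolvent problem
\begin{equation}\label{stat}
 \lambda v-\div\mathbb T(v,q)=f,\qquad\div v=g,\qquad\mathbb T(v,q)N|_{\Gc}=h,\qquad v|_{\Gf}=0,
\end{equation}
where $\operatorname{Re}\lambda\ge1$. Its variational form is coercive on $\{v\in H^1:v|_{\Gf}=0\}$, by Korn's inequality when $\kappa=1$. The divergence maps this space onto $L^2$, since every component of $\Of$ borders on $\Gc$. Thus there is a unique weak solution, which is holomorphic in $\lambda$. The sets $\Gc$ and $\Gf$ are disjoint and smooth, so the classical regularity theory for the Stokes system applies (see \cite{ADN} and \cite[Chapter~IV]{BF}). Namely, the solution operator for $\lambda=1$ is bounded as a map
\begin{equation}\label{R}
 \mathcal R\colon H^m\times H^{m+1}\times H^{m+1/2}(\Gc)\to H^{m+2}\times H^{m+1},\qquad0\le m\le1 .
\end{equation}
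By real interpolation, it is also bounded as a map
\begin{equation}\label{RB}
 \mathcal R\colon B^{1/2}\times B^{3/2}\times B^1(\Gc)\to B^{5/2}\times B^{3/2}.
\end{equation}

\begin{Lemma}\label{L6}
Assume that $G\in L^2(\Of)$ satisfies
\begin{equation}\label{gG}
 \int_{\Of}g\phi=-\int_{\Of}G\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Of)\text{ with }\phi|_{\Gc}=0 .
\end{equation}
Then, uniformly for $\operatorname{Re}\lambda\ge1$, the solution of \eqref{stat} satisfies
\[
 |\lambda|\|v\|_{L^2}+\|v\|_{H^2}+\|q\|_{H^1}
 \lec\|f\|_{L^2}+\|g\|_{H^1}+|\lambda|\|G\|_{L^2}+\|h\|_{H^{1/2}}+|\lambda|^{1/4}\|h\|_{L^2} .
\]
\end{Lemma}

\begin{proof}
By \eqref{R}, it suffices to estimate $|\lambda|\|v\|_{L^2}$. Let $\|F\|_{L^2}=1$, and let $(u,p)$ solve \eqref{stat} with the data $(F,0,0)$. The energy identity gives $|\lambda|\|u\|_{L^2}\le1$, and then \eqref{R} gives $\|u\|_{H^2}+\|p\|_{H^1}\lec1$. By interpolation, $\|u\|_{H^1}\lec|\lambda|^{-1/2}$ and $\|u\|_{L^2(\Gc)}\lec|\lambda|^{-3/4}$.

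Extend $N$ smoothly to $\Of$, and put $p_1=N\cdot(Du)N$. Then $p=p_1$ on $\Gc$, while $\|p_1\|_{H^1}\lec1$ and $\|p_1\|_{L^2}\lec|\lambda|^{-1/2}$. Green's formula and \eqref{gG} yield
\[
 \int_{\Of}F\cdot v=\int_{\Of}f\cdot u-\int_{\Gc}h\cdot u+\int_{\Of}G\cdot\nabla(p-p_1)-\int_{\Of}gp_1 .
\]
Therefore,
\[
 |\lambda|\|v\|_{L^2}\lec\|f\|_{L^2}+|\lambda|^{1/4}\|h\|_{L^2}+|\lambda|\|G\|_{L^2}+|\lambda|^{1/2}\|g\|_{L^2} .
\]
We conclude by using $\|g\|_{L^2}^2\lec\|g\|_{H^{-1}}\|g\|_{H^1}\lec\|G\|_{L^2}\|g\|_{H^1}$.
\end{proof}

We now turn to the evolution problem
\begin{equation}\label{stokes}
 v_t-\div\mathbb T(v,q)=f,\quad\div v=g,\quad\mathbb T(v,q)N|_{\Gc}=h,\quad v|_{\Gf}=0,\quad v(0)=v_0 .
\end{equation}
A quadruple $d=(f,g,b,h)$ on $(0,T)$ is called \emph{admissible} if \eqref{gG} holds on $(0,T)$ with $G=\I b$. The spaces $\mathbb F^s_T$ and $D_T$ consist of the admissible quadruples with finite norms
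\begin{align*}
 \|d\|_{\mathbb F^s_T}&=\|(f,b)\|_{\B^\alpha_r(L^2)}+\|g\|_{\B^\alpha_r(H^1)}+\|h\|_{\B^\alpha_r(H^{1/2})}+\|h\|_{\B^{\alpha+1/4}_r(L^2)},\\
 \|d\|_{D_T}&=\|d\|_{\mathbb F^{1/2}_T}+\|f\|_{Y(B^{1/2})}+\|g\|_{Y(B^{3/2})}+\|h\|_{Y(B^1)} .
\end{align*}
Note that $\|(0,0,0,h)\|_{D_T}=\|h\|_{\mathbb H_T}$. On the whole line, set
\[
 \mathbb K^s=\B^{\alpha+1}_r(L^2)\cap\B^\alpha_r(H^2).
\]
Applying $\|f\|_{B^\theta}\lec2^{j\theta/2}\|f\|_{L^2}+2^{j(\theta/2-1)}\|f\|_{H^2}$ to each $P_jv$, we get
\begin{equation}\label{mixed}
 \mathbb K^s\subset\B^{\alpha+1-\theta/2}_r(B^\theta),\qquad0<\theta<2 .
\end{equation}
In particular, $\mathbb K^{1/2}\subset\B^{1/2}_1(B^{1/2})\subset C(\R;B^{1/2})$. For $s>1/2$, we have $\mathbb K^s\subset C(\R;H^s)$. This follows by extension in $x$, the Fourier transform, and the Cauchy-Schwarz inequality, since $\int\langle\tau\rangle^{-2\alpha}(\langle\tau\rangle^2+k^4)^{-1}\,d\tau\lec k^{-2s}$ for $k\ge1$.

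\begin{Lemma}\label{L7}
Let $1/2\le s<3/2$, $v_0\in\mathcal V^s$, and $d\in\mathbb F^s_T$. Then \eqref{stokes} has a unique solution $U=\mathcal S(v_0,d)\in\mathbb E^s_T$. The velocity is the restriction of an element of $\mathbb K^s$, and
\begin{equation}\label{lin1}
 \|U\|_{\mathbb E^s_T}\lec\|v_0\|_{\mathcal V^s}+\|d\|_{\mathbb F^s_T} .
\end{equation}
If $s=1/2$ and $d\in D_T$, then
\begin{equation}\label{lin2}
 \|U\|_{X_T}\lec\|v_0\|_{\mathcal V}+\|d\|_{D_T} .
\end{equation}
\end{Lemma}

\begin{proof}
If the data vanish, then $(\I v,\I q)\in C([0,T];H^2\times H^1)$ solves the homogeneous problem, and $\I v\in C^1([0,T];L^2)$. The energy identity thus gives uniqueness.

\emph{Step 1: zero initial velocity.} Extend $f$ and $h$ by zero. Extend $g$ evenly and $b$ oddly about $t=T$, and by zero outside $(0,2T)$. Then $\I b$ is even about $T$ and vanishes outside $(0,2T)$, so \eqref{gG} holds on all of $\R$. The norms increase by a factor of at most two.

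Take the Laplace transform of the data, and solve \eqref{stat} with $\lambda\hat G=\hat b$. The solution is holomorphic and polynomially bounded for $\operatorname{Re}\lambda\ge1$, so it is the transform of a pair $(v,q)$ supported in $t\ge0$. Denote multiplication by $e^{-t}$ with a tilde. Lemma~\ref{L6} on the line $\operatorname{Re}\lambda=1$ and Plancherel's theorem give
\begin{align*}
 &2^j\|P_j\tilde v\|_{L^2_tL^2}+\|P_j\tilde v\|_{L^2_tH^2}+\|P_j\tilde q\|_{L^2_tH^1}\\
 &\qquad\lec\|P_j(\tilde f,\tilde b)\|_{L^2_tL^2}+\|P_j\tilde g\|_{L^2_tH^1}+\|P_j\tilde h\|_{L^2_tH^{1/2}}+2^{j/4}\|P_j\tilde h\|_{L^2_tL^2} .
\end{align*}
Multiply by $2^{j\alpha}$ and take the $\ell^r$ norm. After a fixed smooth cutoff in time, $v$ is bounded in $\mathbb K^s$ and $q$ in $\B^\alpha_r(H^1)$ by $C\|d\|_{\mathbb F^s_T}$. By continuity, $v(0)=0$. The remaining terms in \eqref{lin1} are controlled by \eqref{mixed} with $\theta=3/2$ and by the identity $q=N\cdot(Dv)N-h\cdot N$ on $\Gc$.

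\emph{Step 2: the initial velocity.} We claim that $v_0=\sum_{k\ge0}z_k$, where $z_k\in H^2$ vanishes on $\Gf$ and
\begin{equation}\label{zk}
 \bigl\|\bigl(2^{ks}(\|z_k\|_{L^2}+2^{-2k}\|z_k\|_{H^2})\bigr)_k\bigr\|_{\ell^r}\lec\|v_0\|_{\mathcal V^s} .
\end{equation}
For $s>1/2$, this is the interpolation identity of \cite{G},
\[
 \bigl(L^2,\{z\in H^2:z|_{\Gf}=0\}\bigr)_{s/2,2}=\{z\in H^s:z|_{\Gf}=0\}.
\]
For $s=1/2$, let $u_k$ be the truncation to frequencies $\lec2^k$ of an extension of $v_0$. Let $\chi_k$ vanish near $\Gf$ and equal $1$ outside $\Omega_k$, with $|\nabla^l\chi_k|\lec2^{kl}$. Then
\begin{align*}
 &\|v_0-\chi_ku_k\|_{L^2}+2^{-2k}\|\chi_ku_k\|_{H^2}\\
 &\qquad\lec\|v_0-u_k\|_{L^2}+2^{-k}\|u_k\|_{H^1}+2^{-2k}\|u_k\|_{H^2}+\|v_0\|_{L^2(\Omega_k)} .
\end{align*}
By \eqref{V}, the right side is summable against $2^{k/2}$. Hence $z_0=\chi_0u_0$ and $z_k=\chi_ku_k-\chi_{k-1}u_{k-1}$ satisfy \eqref{zk}.

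For all $s$, we also have $\int v_0\cdot\nabla\phi=0$ for $\phi$ as in \eqref{gG}. Indeed, this holds for $\chi_k\phi\in H^1_0$, and $|\int\phi\,v_0\cdot\nabla\chi_k|\lec2^{k/2}\|v_0\|_{L^2(\Omega_k)}\|\phi\|_{H^1}\to0$.

Choose a real Schwartz function $\varphi$ with $\varphi(0)=1$ and spectrum in $1\le|\tau|\le2$, and put $V=\sum_k\varphi(4^kt)z_k$. Then $V(0)=v_0$, and $\|V\|_{\mathbb K^s}\lec\|v_0\|_{\mathcal V^s}$ by \eqref{zk}. By the previous paragraph, the quadruple $(V_t-\div DV,\div V,V_t,(DV)N)$ is admissible, and by \eqref{mixed} it is bounded in $\mathbb F^s_T$. Applying Step~1 to $v-V$ proves \eqref{lin1}, with the same bound for an extension of $v$ in $\mathbb K^s$.

\emph{Step 3: the bound in $Y$.} Let $s=1/2$. By \eqref{mixed}, the extension of $v$ is bounded in $\B^{1/4}_1(H^1)$ and in $\B^{1/2}_1(B^{1/2})$. Hence $v-v_t$ is bounded in $Y(B^{1/2})$. As distributions on $(0,T)$,
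\[
 (v,q)=\mathcal R(f+v-v_t,\,g,\,h).
\]
The operator \eqref{RB} does not depend on time, so it is bounded between the corresponding spaces $Y$. This proves \eqref{lin2}.
\end{proof}

\section{Solution to the fluid-structure system}

\subsection{Bounds for the Lagrangian coefficients}
Let $U=(v,q)\in X_T$, and define $a$ from $\xi=\I v$. For a second pair $U'=(v',q')$, put $\mathbb Q=\mathbb T_a(v',q')-\mathbb T(v',q')$ and
\[
 \mathcal L_vU'=\bigl(\div\mathbb Q,\ (\delta_{ji}-a_{ji})\partial_jv'_i,\ (\mathbb I-a)v'_t-a_tv',\ -\mathbb QN\bigr).
\]
The operator $\mathcal L_v$ is linear, and $\mathcal L_0=0$.

\begin{Lemma}\label{L8}
Let $U_i=(v_i,q_i)$ satisfy $\|U_i\|_{X_T}\le1$ for $i=1,2$. Then $\mathcal L_{v_i}$ maps $X_T$ into $D_T$, and it maps $\mathbb E^s_T$ into $\mathbb F^s_T$ for $1/2\le s<3/2$. In each of these operator norms,
\[
 \|\mathcal L_{v_1}-\mathcal L_{v_2}\|\lec\|U_1-U_2\|_{X_T} .
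\]
\end{Lemma}

\begin{proof}
Write $e=\|U_1-U_2\|_{X_T}$. By Lemma~\ref{L2}(ii) and the algebra property of $M(B^{3/2})$, every fixed polynomial $P$ satisfies
\begin{equation}\label{coef}
 \|P(\nabla\xi_1)-P(\nabla\xi_2)\|_{M(B^{3/2})}\lec e .
\end{equation}
The entries of $\mathbb Q$, $(\delta_{ji}-a_{ji})\partial_jv'_i$, and $(\mathbb I-a)v'_t$ are sums of products of such polynomials with entries of $\nabla v'$, $q'$, or $v'_t$. The space $B^{3/2}$ acts by multiplication on $B^{3/2}$, $H^1$, $L^2$, and $L^2(\Gc)$. Thus \eqref{coef} and Lemma~\ref{L1}(i) give the required bounds in
\[
 Y(B^{3/2}),\qquad\B^\alpha_r(H^1),\qquad\B^\alpha_r(L^2),\qquad\B^{\alpha+1/4}_r(L^2(\Gc)).
\]
In the last of these, we use $\|\nabla v'\|_{L^2(\Gc)}\lec\|v'\|_{B^{3/2}}$. Taking the divergence and the trace of $\mathbb Q$ accounts for all the terms except $a_tv'$.

The matrix $a_t$ is bilinear in $\nabla\eta$ and $\nabla v$. Hence $\|\partial_t(a_1-a_2)\|_{\B^{1/4}_1(L^2)}\lec e$, again by Lemma~\ref{L1}(i). Lemma~\ref{L1}(ii), with $\gamma=1/4$ and $\beta=\alpha+1/4$, then gives
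\[
 \|\partial_t(a_1-a_2)\,v'\|_{\B^\alpha_r(L^2)}\lec e\,\|v'\|_{\B^{\alpha+1/4}_r(B^{3/2})} .
\]

It remains to check admissibility. The field $G=(\mathbb I-a)v'$ belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$, and it vanishes at $t=0$ and on $\Gf$. By the Piola identity $\partial_ja_{ji}=0$, its divergence is the second component of $\mathcal L_vU'$. Its time derivative is the third component, as one sees by mollifying $v'$ in time and passing to the limit with Lemma~\ref{L1}. Thus \eqref{gG} holds.
\end{proof}

\subsection{The contraction argument}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $U^0=\mathcal S(v_0,(0,0,0,h^0))$ on $(0,T_0)$. By Lemmas~\ref{L5} and~\ref{L7},
\begin{equation}\label{U0}
 \|U^0\|_{X_T}\lec\|v_0\|_{\mathcal V}+\|w_1\|_{B^{1/2}},\qquad T\le T_0 .
\end{equation}
In a solution, $w$ is determined by $v$ and $w_1$, by Lemma~\ref{L3}. Hence the solutions on $(0,T)$ correspond exactly to the fixed points in $X_T$ of
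\[
 \Phi(U)=U^0+\mathcal S\bigl(0,\ \mathcal L_vU+(0,0,0,\mathcal Wv)\bigr).
\]
We have $\Phi(0)=U^0$. By Lemmas~\ref{L5}, \ref{L7}, and~\ref{L8},
\[
 \|\Phi(U_1)-\Phi(U_2)\|_{X_T}\le C_*(R+T^{1/4})\|U_1-U_2\|_{X_T}
\]
whenever $\|U_i\|_{X_T}\le R\le1$. Fix $R$ and $T_1\le T_0$ with $C_*(R+T_1^{1/4})\le1/2$. By \eqref{cont}, there is $T\le T_1$ such that
\begin{equation}\label{small}
 \sup_{T'\le T}\|U^0\|_{X_{T'}}<R/4 .
\end{equation}
Then $\Phi$ is a contraction of the closed ball of radius $R$ in $X_T$, and its fixed point satisfies $\|U\|_{X_T}\le2\|U^0\|_{X_T}$.

For uniqueness, let $U$ be any solution on $(0,T)$. Its restriction to $(0,T')$ is a fixed point in $X_{T'}$. By \eqref{small}, the inequality $\|U\|_{X_{T'}}\le R$ implies $\|U\|_{X_{T'}}\le R/2$. In view of \eqref{cont}, we get $\|U\|_{X_T}\le R/2$, so $U$ is the fixed point found above.

By \eqref{U0} and linearity, the condition \eqref{small} is open in the data. For two sets of data satisfying it, $\|U_1-U_2\|_{X_T}\le2\|U^0_1-U^0_2\|_{X_T}$, which gives the Lipschitz dependence. In particular, sufficiently small data have solutions on $(0,T_1)$, and
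\begin{equation}\label{smalldata}
 \|U\|_{X_T}\lec\|v_0\|_{\mathcal V}+\|w_1\|_{B^{1/2}},\qquad T\le T_1 .
\end{equation}

The regularity of $v$ and $\xi$ follows from Lemma~\ref{L7}, \eqref{mixed}, and Lemma~\ref{L2}(ii). Since $v$ extends to an element of $\B^{1/2}_1(B^{1/2})$, we have
\begin{equation}\label{vtrace}
 1_{(0,T)}v|_{\Gc}\in H^\beta(\R;L^2(\Gc)),\qquad0\le\beta<1/2,
\end{equation}
and \eqref{hidb} gives the regularity of $w$. Next, $\partial_t\det\nabla\eta=a_{ji}\partial_jv_i=0$, so $\det\nabla\eta=1$. Finally, $\xi(t)$ extends to the ambient space with a $C^1$ norm at most $CR$. If $R$ was chosen small enough, $\eta(t)$ is thus a diffeomorphism.
\end{proof}

\subsection{Persistence of the Sobolev regularity}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $U$ be the solution from Theorem~\ref{T1}, and put $h=h^0+\mathcal Wv$. By \eqref{h0}, \eqref{Wv}, \eqref{hidb}, and \eqref{vtrace},
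\[
 h\in L^2\bigl(0,T;H^{\max\{1/2,\,s-1/2\}}\bigr)\cap H^{\alpha+1/4}(0,T;L^2).
\]
It follows that $h\in H^\alpha(0,T;H^{1/2})$, directly if $s\le1$ and by interpolation if $s>1$. Thus $(0,0,0,h)\in\mathbb F^s_T$.

By \eqref{cont}, we can make $\|U\|_{X_T}$ as small as we wish by decreasing $T$. Lemmas~\ref{L7} and~\ref{L8} then show that the affine map
\[
 U'\mapsto\mathcal S\bigl(v_0,\ \mathcal L_vU'+(0,0,0,h)\bigr)
\]
is a contraction on $\mathbb E^{1/2}_T$ and also on the smaller space $\mathbb E^s_T$. Its fixed point in the first space is $U$. Hence $U\in\mathbb E^s_T$, and $v$ extends to an element of $\mathbb K^s$. This gives all the assertions except $v\in L^2_tH^{s+1}$.

For $s\le1$, interpolation gives $\mathbb K^s\subset L^2_tH^{s+1}$. For $s>1$, it gives $v_t\in L^2_tH^{s-1}$. In this case, for almost every $t$, the pair $U(t)\in H^2\times H^1$ satisfies
\[
 U-\mathcal R\bigl(\div\mathbb Q,\ (\delta_{ji}-a_{ji})\partial_jv_i,\ -\mathbb QN\bigr)=\mathcal R(v-v_t,0,h),
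\]
where $\mathbb Q=\mathbb T_a(v,q)-\mathbb T(v,q)$. With $a(t)$ frozen, the second term on the left is linear in $U(t)$. Its norm, both on $H^2\times H^1$ and on $H^{s+1}\times H^s$, is at most $C\|\nabla\xi(t)\|_{B^{3/2}}\le1/2$. The right side belongs to $L^2_t(H^{s+1}\times H^s)$ by \eqref{R}, and a Neumann series completes the proof.
\end{proof}

\section{Sharpness of the regularity assumptions}

\begin{proof}[Proof of Theorem~\ref{T3}]
Translate the coordinates so that $\{x_3=0\}$ is a component of $\Gc$, and use primes for operators in $(x_1,x_2)$.

\emph{Step 1: the data.} Choose $\Psi\in C_c^\infty(\R^2;\R^2)$ with $\partial_1\div'\Psi(0)=1$, and $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, both with small supports. Set
\[
 A=\chi(x_3)\Bigl(\Psi+\frac\kappa2x_3^2\nabla'\div'\Psi\Bigr),\qquad\phi=(-\partial_3A,\ \div'A).
\]
Then $\phi$ is divergence-free and supported in the unit ball, $(D\phi)e_3=0$ on $\{x_3=0\}$, and $\partial_1\phi_3(0)=1$. For large $n$, define
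\[
 \phi^n(x)=\frac1n\sum_{k=n+1}^{2n}2^{-k}\phi(2^kx),\qquad x^n=2^{-n}e_1 .
\]
We have $\|2^{-k}\phi(2^k\cdot)\|_{H^m}\lec2^{k(m-5/2)}$ for $m=2,3$. By real interpolation and the construction,
\begin{equation}\label{phin}
 \|\phi^n\|_{B^{5/2}_{2,p}}\lec n^{1/p-1}\quad(1\le p\le\infty),\qquad
 \partial_1\phi^n_3(0)=1,\qquad\partial_1\phi^n_3(x^n)=0 .
\end{equation}

We construct, in two ways, smooth functions $(\zeta,\pi)$ on $\Of$ and $z$ on $\Oe$ such that $\div\zeta=0$, $\zeta|_{\Gf}=0$, and
\[
 \zeta=\phi^n,\qquad z=0,\qquad\mathbb T(\zeta,\pi)N=\mathbb S(z)N\qquad\text{on }\Gc .
\]
The first choice is $(\zeta,\pi,z)=(\phi^n,0,0)$. In the second, $(\zeta,\pi)$ solves the Stokes system $\div\mathbb T(\zeta,\pi)=0$ with these Dirichlet data, and $\pi$ has mean zero on each component of $\Of$. This problem is solvable since $\phi^n_3$ has mean zero on $\{x_3=0\}$. For $z$ vanishing on $\Gc$, we have $\mathbb S(z)N=(\mu\mathbb I+\nu N\otimes N)\partial_Nz$. We may thus define $z$ by a fixed linear right inverse of the trace map $z\mapsto(z,\partial_Nz)|_{\Gc}$. In both cases, $\phi^n\mapsto(\zeta,\pi,z)$ is bounded from $H^m$ to $H^m\times H^{m-1}\times H^m$ for $m=2,3$.

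With a small $\epsilon>0$, independent of $n$, set
\[
 v^n_0=-\epsilon\div\mathbb T(\zeta,\pi),\qquad w^n_1=-\epsilon Lz .
\]
In the first case, $w_1^n=0$, while $v^n_0=-\epsilon\Delta\phi^n$ is divergence-free and vanishes in a fixed neighborhood of $\Gf$. In the second, $v_0^n=0$. By \eqref{phin}, the data are $O(\epsilon n^{1/p-1})$ in $B^{1/2}_{2,p}$ and $O(\epsilon)$ in $\mathcal V\times B^{1/2}$. By \eqref{smalldata}, the solutions exist on $(0,T_1)$, and $\|U\|_{X_T}\lec\epsilon$ for $T\le T_1$. We omit the index $n$ on the solutions.

\emph{Step 2: averaging in time.} It suffices to consider small $T$. Let $\theta$ be smooth and nonincreasing on $[0,T]$, equal to $1$ near $0$ and to $0$ near $T$. Write
\[
 \bar u=\int_0^T\theta u\,dt=\int_0^T(-\theta')\,\I u\,dt .
\]
Since $-\theta'\,dt$ is a probability measure, $\bar v$ is an average of the displacements $\xi(t)$, and $\|\bar u\|_E\lec\|u\|_{Y(E)}$. Below, $C_T$ denotes constants which may depend on $T$ but not on $n$.

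Averaging the elastic equation gives
\[
 L(\bar w-\epsilon z)=\int_0^T\theta''w\,dt\quad\text{in }\Oe,\qquad\bar w-\epsilon z=\bar\xi\quad\text{on }\Gc .
\]
The right side of the equation is bounded by $C_T$ in $H^1$, and $\|\bar\xi\|_{B^2(\Gc)}\lec T\epsilon$. By elliptic regularity, $\bar w-\epsilon z$ is the sum of a function bounded by $CT\epsilon$ in $B^{5/2}$ and a function bounded by $C_T$ in $H^3$.

Let $(f,g,b,h)=\mathcal L_vU$ and $y=\bar v-\epsilon\zeta$. Averaging the fluid equations gives
\[
 (y,\ \bar q-\epsilon\pi)=\mathcal R\Bigl(y+\int_0^T\theta'v\,dt+\bar f,\ \ \bar g,\ \ \mathbb S(\bar w-\epsilon z)N+\bar h\Bigr).
\]
The function $y+\int_0^T\theta'v\,dt$ is bounded by $C_T$ in $H^1$. By Lemma~\ref{L8}, the triple $(\bar f,\bar g,\bar h)$ is bounded by $C\epsilon^2$ in $B^{1/2}\times B^{3/2}\times B^1$. It follows from \eqref{R} and \eqref{RB} that $y$ is the sum of a function bounded by $C\epsilon(\epsilon+T)$ in $B^{5/2}\subset C^1$ and a function bounded by $C_T$ in $H^3\subset C^{1,1/2}$. Using \eqref{phin}, we conclude that
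\[
 2\sup_{t\le T}\|\partial_1\eta_3(t)\|_{L^\infty(\Gc)}\ge|\partial_1\bar v_3(0)-\partial_1\bar v_3(x^n)|
 \ge\epsilon-C\epsilon(\epsilon+T)-C_T2^{-n/2} .
\]
Fix $\epsilon$ with $C\epsilon\le1/4$. For every $T$ with $CT\le1/4$, letting $n\to\infty$ proves the theorem with $c=\epsilon/4$.
\end{proof}

\end{document}
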